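\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\title{An elementary proof of the Ma--Yuan--Zhang theorem on complete degenerate hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma, Yuan and Zhang found the order of the largest number of copies of $K^{(r)}_{a_1,\dots,a_r}$ in an $n$-vertex $K^{(r)}_{s_1,\dots,s_{r-1},p}$-free hypergraph, for suitable $a_i$ and large $p$. In particular, they showed that
$$ex(n,K^{(r)}_{s_1,\dots,s_{r-1},p})=\Theta\left(n^{r-\frac{1}{s_1\cdots s_{r-1}}}\right).$$
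We give a short self-contained proof of their theorem, and of their lower bound for the number of copies of an arbitrary hypergraph. The construction is one explicit equation over a finite field, analysed by Gaussian elimination and Vandermonde determinants. It needs no algebraic geometry, no higher moments and no deletion step. The upper bound follows from the power mean inequality and a union bound.
\blfootnote{Mathematics Subject Classification: 05C35, 05C65}
\blfootnote{Keywords: generalized Tur\'an number, degenerate hypergraph, linear algebra method}
\end{abstract}

\section{Introduction}

Fix $r\ge 2$. For $r$-uniform hypergraphs $H$ and $F$, write $ex(n,H,F)$ for the largest number of copies of $H$ in an $r$-uniform hypergraph on $n$ vertices with no copy of $F$. Taking $H$ to be one edge gives the Tur\'an number $ex(n,F)$. We denote by $K^{(r)}_{s_1,\dots,s_r}$ the hypergraph with $r$ disjoint parts of sizes $s_1,\dots,s_r$ whose edges are all the transversals of these parts.

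For graphs, the bound $ex(n,K_{s,t})=O(n^{2-1/s})$ is due to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. For large $t$ it is attained by norm graphs \cite{KRS,ARS}, and by the random algebraic constructions of Blagojevi\'c, Bukh and Karasev \cite{BBK} and of Bukh \cite{B,B2}. Alon and Shikhelman \cite{AS} found the order of $ex(n,K_{a,b},K_{s,t})$ in a range of parameters. For hypergraphs, Erd\H{o}s \cite{Er64} extended the K\H{o}v\'ari--S\'os--Tur\'an bound, and Mubayi \cite{Mu} conjectured that the extension is tight. Ma, Yuan and Zhang \cite{MYZ} confirmed this when the last part is large, as a case of a more general counting theorem.

The purpose of this note is to prove their theorem by elementary means, in the following form.

\begin{theorem}\label{thm:main}
Let $a_1,\dots,a_r,s_1,\dots,s_{r-1}$ be positive integers with $a_1\le\min_i s_i$ and $a_i\le s_{i-1}$ for $2\le i\le r$. Put $b=s_1\cdots s_{r-1}$ and $k=\max\{b,a_1\cdots a_r\}$. Then for every integer $p>(k+brk)^b$,
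$$ex(n,K^{(r)}_{a_1,\dots,a_r},K^{(r)}_{s_1,\dots,s_{r-1},p})=\Theta\left(n^{(a_1+\cdots+a_r)-\frac{a_1\cdots a_r}{s_1\cdots s_{r-1}}}\right).$$
\end{theorem}

\noindent This contains \cite[Theorem 1.1]{MYZ}, which assumes $a_1<s_1\le\cdots\le s_{r-1}$ and leaves the threshold for $p$ unspecified. Setting every $a_i$ equal to $1$ gives the Tur\'an number.

\begin{coro}\label{cor:turan}
Let $s_1,\dots,s_{r-1}$ be positive integers with product $b$. Then for every integer $p>(b+rb^2)^b$ we have $ex(n,K^{(r)}_{s_1,\dots,s_{r-1},p})=\Theta(n^{r-1/b})$.
\end{coro}

As in \cite[Theorem 1.4]{MYZ}, the lower bound holds whether or not the counted hypergraph is $r$-partite.

\begin{theorem}\label{thm:lower}
Let $s_1,\dots,s_{r-1}$ be positive integers with product $b$. Let $H$ be an $r$-uniform hypergraph with $v$ vertices and $e$ edges, and put $k=\max\{b,e\}$. Then for every integer $p>(k+brk)^b$,
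$$ex(n,H,K^{(r)}_{s_1,\dots,s_{r-1},p})=\Omega\left(n^{v-e/b}\right).$$
\end{theorem}

The difficulty in such lower bounds is to show that a system of $b$ polynomial equations in $b$ unknowns has boundedly many solutions. The proof in \cite{MYZ} takes from \cite{B} a dichotomy that rests on the Lang--Weil bound. It then estimates a high moment and deletes vertices to destroy the bad systems. Pohoata and Zakharov \cite{PZ} reproved Corollary \ref{cor:turan} using the Koll\'ar--R\'onyai--Szab\'o lemma \cite{KRS}, whose proof needs commutative algebra. Chen, Liu, Yang and Ye \cite{CLYY} used Hilbert functions and B\'ezout's theorem to obtain exponential thresholds in Corollary \ref{cor:turan} and, under a restriction on the number of edges of the counted hypergraph, in both theorems. Conlon's lighter version of the random algebraic method \cite{C}, for the one-sided graph problem, also uses irreducible components and B\'ezout's theorem. An independent proof of Corollary \ref{cor:turan} by Verstra\"ete is reported in \cite{MYZ} as a private communication; we have not seen it.

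We choose the polynomial so that row reduction turns \emph{every} relevant system into one of the form
$$z_i^{d_i}=\text{terms of lower degree}\qquad(i=1,\dots,b).$$
The number of solutions is then bounded by counting monomials.

Two earlier works are closest to this argument. The plan of pairing a map that sends distinct points to independent vectors with a map whose image meets each subspace of codimension $b$ in few points is from \cite{BBK}, as is the passage to echelon form. There the setting is bipartite graphs, and the second map is analysed by B\'ezout's or Bernstein's theorem. The idea of combining distinct exponents with a Vandermonde matrix, so that elimination leaves pure powers as leading terms, is from the subspace evasive sets of Dvir and Lovett \cite{DL}. They take the preimage of a linear code under a coordinatewise power map. We take the image, which is parametrized by our vertex set and makes the leading terms evident. What we add besides this is the symmetric equation \eqref{equ:edge}. In it, the terms needed for symmetry and for randomness all have low degree, and so leave the leading terms untouched.

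Section 2 proves Theorem \ref{thm:lower}, Section 3 proves the upper bound in Theorem \ref{thm:main}, and Section 4 contains some remarks. The proofs rely on none of the cited papers. Throughout, $[r]=\{1,\dots,r\}$, degree means total degree, and implied constants may depend on every parameter except $n$.

\section{Lower bounds}

Let $b,k,v,e$ be as in Theorem \ref{thm:lower}, put $m=brk$, and let $q\ge m$ be a prime power. Consider the fields
$$\F_q\ \subseteq\ V=\F_{q^b}\ \subseteq\ \K=\F_{q^{br}}.$$
Fix bases of $V$ and $\K$ over $\F_q$. They identify $y\in V$ with a vector $(y_1,\dots,y_b)\in\F_q^b$, and $\K^k$ with $\F_q^m$. A dot denotes the standard bilinear form on $\F_q^m$.

We attach a vector of $\F_q^m$ to each subset of $V$, and another to each element of $V$. Choose $\theta$ with $\K=V(\theta)$, so that $\theta$ has degree $r$ over $V$. For $S\subseteq V$ let
$$\pi(S)=\prod_{x\in S}(\theta-x),\qquad u(S)=\left(1,\pi(S),\dots,\pi(S)^{k-1}\right)\in\K^k=\F_q^m.$$
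Choose distinct $\gamma_1,\dots,\gamma_m\in\F_q$. For $y\in V$ let
$$L_j(y)=y_1+\gamma_jy_2+\cdots+\gamma_j^{b-1}y_b,\qquad \phi(y)=\left(L_1(y)^{k+1},L_2(y)^{k+2},\dots,L_m(y)^{k+m}\right).$$
For $w\in\F_q^m$, let $G_w$ be the hypergraph on $V$ whose edges are the $r$-element sets $R$ satisfying
\begin{equation}\label{equ:edge}
\sum_{x\in R}u(R\setminus\{x\})\cdot\phi(x)=w\cdot u(R).
\end{equation}
We will see that every $G_w$ is $K^{(r)}_{s_1,\dots,s_{r-1},p}$-free, and that an average $G_w$ has many copies of $H$.

The first lemma combines the Bose--Chowla encoding of sets \cite{BCh} with the usual Vandermonde construction of $k$-wise independent vectors.

\begin{lemma}\label{lem:u}
\textup{(i)} If $S_1,\dots,S_\ell\subseteq V$ are distinct sets of a common size at most $r$, and $\ell\le k$, then $u(S_1),\dots,u(S_\ell)$ are linearly independent over $\F_q$.

\textup{(ii)} For fixed $S\subseteq V$, each of the $m$ coordinates of $u(S\cup\{y\})$, as a function of $y\in V\setminus S$, is given by a polynomial in $\F_q[y_1,\dots,y_b]$ of degree less than $k$.
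\end{lemma}

\begin{proof}
(i) For $i\ne j$, the polynomial $\prod_{x\in S_i}(X-x)-\prod_{x\in S_j}(X-x)\in V[X]$ is nonzero and has degree less than $r$, so it does not vanish at $\theta$. Thus the elements $\pi(S_i)$ are distinct. By Vandermonde's determinant, the vectors $u(S_i)$ are independent over $\K$, and hence over $\F_q$.

(ii) For $0\le i<k$, the entry $\pi(S\cup\{y\})^i=\pi(S)^i(\theta-y)^i$ is a polynomial of degree at most $i$ in $y_1,\dots,y_b$ with coefficients in $\K$. Now expand these coefficients in the basis of $\K$.
\end{proof}

The second lemma takes the place of the algebraic geometry.

\begin{lemma}\label{lem:few}
Let $u_1,\dots,u_b\in\F_q^m$ be linearly independent, and let $h_1,\dots,h_b\in\F_q[y_1,\dots,y_b]$ have degree less than $k$. Then the system
$$u_i\cdot\phi(y)=h_i(y)\qquad(i\in[b])$$
has at most $(k+m)^b$ solutions $y\in\F_q^b$.
\end{lemma}

\begin{proof}
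Row operations on the equations preserve both the hypotheses and the solutions. So we may assume that the last nonzero entry of $u_i$ is a $1$ in position $j_i$, where $j_1,\dots,j_b$ are distinct. By Vandermonde's determinant, $z_i=L_{j_i}(y)$ for $i\in[b]$ is an invertible linear change of variables. With $d_i=k+j_i$, the system becomes
\begin{equation}\label{equ:pure}
z_i^{d_i}=g_i(z_1,\dots,z_b),\qquad\text{where }\deg g_i<d_i\qquad(i\in[b]).
\end{equation}
Let $Z\subseteq\F_q^b$ be its set of solutions. Every function $Z\to\F_q$ is given by a polynomial, since $\prod_i(1-(z_i-c_i)^{q-1})$ is the indicator of the point $c$. By \eqref{equ:pure}, a monomial divisible by some $z_i^{d_i}$ agrees on $Z$ with a polynomial of smaller degree. By induction on the degree, the monomials $z_1^{\alpha_1}\cdots z_b^{\alpha_b}$ with $0\le\alpha_i<d_i$ therefore span the space of all functions $Z\to\F_q$. This space has dimension $|Z|$, so $|Z|\le d_1\cdots d_b\le(k+m)^b$.
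\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n$ be large and let $q$ be the least power of $2$ with $q^b\ge n$. Then $m\le q<2n^{1/b}$.

Suppose that some $G_w$ contains a copy of $K^{(r)}_{s_1,\dots,s_{r-1},p}$, and let $S_1,\dots,S_b$ be the transversals of its first $r-1$ parts. For each vertex $y$ of the last part and each $i\in[b]$, equation \eqref{equ:edge} for $R=S_i\cup\{y\}$ reads
$$u(S_i)\cdot\phi(y)=w\cdot u(S_i\cup\{y\})-\sum_{x\in S_i}u\big((S_i\setminus\{x\})\cup\{y\}\big)\cdot\phi(x).$$
By Lemma \ref{lem:u}, the vectors $u(S_1),\dots,u(S_b)$ are independent and the right-hand sides are polynomials in $y_1,\dots,y_b$ of degree less than $k$. Lemma \ref{lem:few} gives $p\le(k+m)^b$, contrary to our assumption. So every $G_w$ is $K^{(r)}_{s_1,\dots,s_{r-1},p}$-free.

Now fix $U\subseteq V$ with $|U|=n$, and choose $w\in\F_q^m$ uniformly at random. The complete $r$-uniform hypergraph on $U$ contains at least $\binom nv$ copies of $H$. For each copy, \eqref{equ:edge} imposes $e\le k$ linear equations on $w$, whose coefficient vectors $u(R)$ are independent by Lemma \ref{lem:u}(i). The copy therefore lies in $G_w$ with probability exactly $q^{-e}$. Hence, for some $w$, the subhypergraph of $G_w$ induced on $U$ has at least
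$$\binom nv q^{-e}\ge 2^{-e}\binom nv n^{-e/b}=\Omega(n^{v-e/b})$$
copies of $H$.
\end{proof}

\section{Upper bounds for degenerate hypergraphs}

Theorem \ref{thm:main} follows from Theorem \ref{thm:lower} with $H=K^{(r)}_{a_1,\dots,a_r}$ and the lemma below. The proof is the convexity argument of \cite{KST,Er64}, written in terms of homomorphism densities. In this form it needs neither the induction on $r$ used in \cite{MYZ} nor the base case from \cite{AS}.

\begin{lemma}\label{lem:upper}
Suppose that $a_1\le\min_i s_i$ and $a_i\le s_{i-1}$ for $2\le i\le r$, and put $b=s_1\cdots s_{r-1}$. Then for every positive integer $p$,
$$ex(n,K^{(r)}_{a_1,\dots,a_r},K^{(r)}_{s_1,\dots,s_{r-1},p})=O\left(n^{(a_1+\cdots+a_r)-a_1\cdots a_r/b}\right).$$
\end{lemma}

\begin{proof}
Let $G$ be a $K^{(r)}_{s_1,\dots,s_{r-1},p}$-free $r$-uniform hypergraph on $n$ vertices. For positive integers $t_1,\dots,t_r$, form $r$ lists of vertices, of lengths $t_1,\dots,t_r$, choosing all entries independently and uniformly. Say that the lists \emph{succeed} if every choice of one entry from each list gives an edge of $G$, and define
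$$\rho(t_1,\dots,t_r)=\Pr[\text{the lists succeed}]^{1/(t_1\cdots t_r)}.$$
This function is symmetric. Given the first $r-1$ lists, let $Y$ be the proportion of vertices that form an edge with every choice of one entry from each of them. The probability of success is $\E[Y^{t_r}]$, and $\E[Y^t]^{1/t}$ is nondecreasing in $t$ by the power mean inequality. So $\rho$ is nondecreasing in its last argument, and by symmetry in every argument.

Put $a=a_1$ and $\sigma=\rho(s_1,\dots,s_{r-1},a)$. Then $\rho(a_1,\dots,a_r)=\rho(a_2,\dots,a_r,a)\le\sigma$, so the number of copies of $K^{(r)}_{a_1,\dots,a_r}$ in $G$ is at most
\begin{equation}\label{equ:count}
\frac{n^{a_1+\cdots+a_r}}{a_1!\cdots a_r!}\,\sigma^{a_1\cdots a_r}.
\end{equation}
It remains to show that $\lambda=n\sigma^b$ is bounded.

Consider lists of lengths $s_1,\dots,s_{r-1},a$, which succeed with probability $\sigma^{ab}$. If none of the first $r-1$ lists has a repeated entry, then $Y\le(p-1)/n$. Indeed, $Y=0$ if two of these lists share a vertex, and otherwise $p$ vertices counted by $Y$ would complete a copy of $K^{(r)}_{s_1,\dots,s_{r-1},p}$. On the other hand, two given entries of the $i$th list coincide with probability $1/n$. Conditioned on this, the probability of success is
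$$\rho(s_1,\dots,s_i-1,\dots,s_{r-1},a)^{ab(1-1/s_i)}\le\sigma^{ab(1-1/s_i)}.$$
The union bound now gives
$$\sigma^{ab}\le\left(\frac{p-1}{n}\right)^a+\frac1n\sum_{i:\,s_i\ge2}\binom{s_i}{2}\sigma^{ab(1-1/s_i)}.$$
Multiplying by $n^a$, we obtain
\begin{equation}\label{equ:lambda}
\lambda^a\le(p-1)^a+\sum_{i:\,s_i\ge2}\binom{s_i}{2}\,n^{a/s_i-1}\,\lambda^{a-a/s_i}.
\end{equation}
Here $n^{a/s_i-1}\le1$ because $a\le s_i$, and every exponent of $\lambda$ on the right is less than $a$. Hence $\lambda=O(1)$. Substituting $\sigma=O(n^{-1/b})$ in \eqref{equ:count} proves the lemma.
\end{proof}

\noindent{\bf Remark.} If $a_1<\min_i s_i$, then the sum in \eqref{equ:lambda} tends to zero, so $\lambda\le p-1+o(1)$. Then \eqref{equ:count} also gives the leading constant $(p-1)^{a_1\cdots a_r/b}/(a_1!\cdots a_r!)$ of \cite[Lemma 3.1]{MYZ}.

\section{Concluding remarks}

The proof of Theorem \ref{thm:lower} used only that $S_1,\dots,S_b$ are distinct $(r-1)$-element sets. So the theorem remains true when the forbidden hypergraph is obtained by joining $p$ new vertices to every edge of an arbitrary $(r-1)$-uniform hypergraph with $b$ edges. The partite hypergraphs of this kind are studied in \cite{CLYY}.

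The freeness argument also applies when the right-hand side of \eqref{equ:edge} is replaced by a constant. The left-hand side is therefore an explicit $q$-colouring of the $r$-element subsets of a set of size $q^b$ with no monochromatic $K^{(r)}_{s_1,\dots,s_{r-1},p}$.

Our aim has been a simple proof rather than a small threshold. For fixed $r$, Corollary \ref{cor:turan} requires $p>b^{(2+o(1))b}$, whereas the methods of \cite{B2,CLYY} reach $p>9^{(1+o(1))b}$. We do not know whether an exponential threshold can be obtained by linear algebra alone.

\end{document}
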